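\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{Lamperti}{Lamperti's Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Congruence and Measure in the Hilbert Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ulam's problem on the Hilbert cube, in its general form, asks whether Borel sets which are isometric for a translation invariant metric must have the same product measure. We show that the answer is negative. There is a metric on the cube, given by an inner product, for which any two numbers in $[0,1)$ are the measures of a pair of isometric compact sets. It can be chosen within a factor $1+\varepsilon$ of a weighted $\ell^2$-metric. We also show that the answer is positive for all weighted $\ell^p$-metrics with $1<p<\infty$ and $p\neq 2$.
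\end{abstract}

\maketitle

\section{Introduction}

Two subsets of a metric space are \emph{congruent} if there is an isometry from one onto the other. The study of measures which agree on congruent sets goes back to Problem 2 of the Scottish Book \cite{Scottish}, due to Banach and Ulam. A basic infinite dimensional test case is the Hilbert cube $Q=[-1,1]^{\N}$ with the product $\mu$ of the normalized Lebesgue measures. Ulam conjectured that congruent Borel subsets of $Q$ have the same measure. The conjecture is usually stated for the metrics
\[ d_a(x,y)=\Big(\sum_i a_i^2|x_i-y_i|^2\Big)^{1/2}, \qquad a_i>0,\quad \sum_i a_i^2<\infty. \]
Mycielski proved it for open sets \cite{Mycielski74, Mycielski77}, and Fickett proved it for Borel sets when $(a_i)$ decreases very rapidly \cite{Fickett}. A proof for all of the metrics $d_a$ was published by Jung \cite{Jung}, following work of Jung and Kim \cite{JungKim}.

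We study the problem for an arbitrary \emph{invariant metric}, that is, a metric which induces the product topology and depends only on $x-y$. Two known results suggest a positive answer in this generality. First, Mycielski's theorem on open sets holds for every invariant metric (see Proposition \ref{prop:Open}). Second, Bandt \cite{Bandt} proved that congruent subsets of a locally compact group with a left invariant metric have the same Haar measure; see \cite{BandtBaraki} for an extension to locally homogeneous spaces. In particular, the answer is positive for every invariant metric once the interval is replaced by a circle. To our knowledge, the question for Borel subsets of the cube has remained open. The following theorem collects what we prove.

\begin{theorem*}
Let $Q$ be the Hilbert cube and let $\mu$ be its product measure.
\begin{enumerate}
  \item For every $C>1$, there are a positive sequence $a\in\ell^2$ and an invariant metric $d$, given by an inner product and satisfying $d_a\leq d\leq Cd_a$, such that for all $s,t\in[0,1)$ some compact set of measure $s$ is congruent to a compact set of measure $t$. No Borel probability measure on $(Q,d)$ agrees on all pairs of congruent compact sets.
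  \item There is an invariant metric, given by a norm which is a nondecreasing function of the numbers $|x_i|$, for which a compact set of positive measure is congruent to a subset of a coordinate hyperplane.
  \item If $1<p<\infty$, $p\neq2$, and $a\in\ell^p$ is a positive sequence, then Borel sets which are congruent for the metric $(\sum_i a_i^p|x_i-y_i|^p)^{1/p}$ have the same measure.
\end{enumerate}
\end{theorem*}

The inner product in (1) is not diagonal, so there is no conflict with \cite{Jung}. Rather, (1) shows that the conclusion of Ulam's conjecture can be destroyed by an arbitrarily small change of inner product.

Both counterexamples use the difference between an arbitrary point of the cube and a typical one. The average of a large block of coordinates can be any number in $[-1,1]$, but it is close to $0$ with high probability. A linear map may therefore magnify such averages and still send most of the cube into the cube. For (1), we place the coordinates on a rooted tree. We construct an involution which passes each coordinate, slightly shrunk, to all of its children, and passes averages of children, slightly magnified, back to their parents. At a typical point only the shrinking is visible, and the image lies in a cube of measure zero. On the other hand, a bounded involution becomes an isometry after a change of inner product.

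For (3), we show that an isometry defined on a set of positive measure is almost everywhere affine. Summability of the weights then prevents it from pushing coordinates off to infinity. We have not decided the weighted $\ell^1$- and $\ell^\infty$-metrics; see Conjecture \ref{conj:Endpoints}.

Section \ref{sec:Invariant} records what translation invariance alone implies. The involution is built in Section \ref{sec:Involution}, and parts (1) and (2) are proved in Section \ref{sec:Counterexamples}. Section \ref{sec:Lp} proves part (3) and can be read independently.

Some conventions will be useful. All vector spaces are real. We allow the coordinates of the cube to be indexed by any countably infinite set $I$, and write $Q_I=[-1,1]^I$. The product measure is always denoted $\mu$, and $e_i$ is the $i$th coordinate vector. Apart from standard real analysis, the only outside result we need is the following special case of \cite{Lamperti}, which is used in Section \ref{sec:Lp}.

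\begin{Lamperti}
Let $1\leq p<\infty$ with $p\neq2$. If $T:\ell^p\rightarrow\ell^p$ is a linear isometry, not necessarily surjective, then the vectors $Te_i$ have pairwise disjoint supports.
\end{Lamperti}

\section{Invariant Metrics on the Hilbert Cube}\label{sec:Invariant}

The material in this section is essentially due to Mycielski \cite{Mycielski74, Mycielski77}. We include the short proofs, since they identify the only candidate for an invariant measure and show which sets cannot give counterexamples.

\begin{definition}
Let $d$ be an invariant metric on $Q$. A Borel measure on $Q$ is \emph{$d$-invariant} if it takes the same value on any two congruent Borel sets. A \emph{box} is a subset of $Q$ obtained by restricting finitely many coordinates to nondegenerate closed intervals.
\end{definition}

\begin{lemma}\label{lem:Boxes}
Let $\lambda$ be a nonnegative function on the compact subsets of $Q$ which is monotone, finitely subadditive, and additive on disjoint sets. Suppose $\lambda(Q)=1$ and $\lambda(K)=\lambda(K+z)$ whenever $K$ and $K+z$ are compact subsets of $Q$. Then $\lambda(B)=\mu(B)$ for every box $B$.
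\end{lemma}

\begin{proof}
Suppose $B$ restricts the first $n$ coordinates to intervals of lengths $l_1,\ldots,l_n$. For $0<t\leq 2$, the boxes which restrict each of these coordinates to an interval of length $t$ are translates of one another. Let $\alpha(t)$ be the value of $\lambda$ on them. The box $B$ is covered by $\prod_i\lceil l_i/t\rceil$ such boxes and contains $\prod_i(\lceil l_i/t\rceil-1)$ disjoint ones. Thus
\[ \alpha(t)\prod_{i=1}^n(\lceil l_i/t\rceil-1)\leq\lambda(B)\leq\alpha(t)\prod_{i=1}^n\lceil l_i/t\rceil. \]
Applying this with every $l_i=2$ gives $\alpha(t)(2/t)^n\rightarrow1$ as $t\rightarrow0$. Letting $t\rightarrow0$ in the general case gives $\lambda(B)=\prod_i(l_i/2)$.
\end{proof}

\begin{proposition}\label{prop:Open}
Let $d$ be an invariant metric on $Q$.
\begin{enumerate}
  \item A Borel probability measure which agrees on congruent compact sets is equal to $\mu$.
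  \item Congruent open subsets of $Q$ have the same $\mu$-measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Translates are congruent, and a Borel probability measure is determined by its values on boxes. So (1) follows from Lemma \ref{lem:Boxes}.

For (2), let $N_k(K)$ be the largest cardinality of a subset of the compact set $K$ whose points are at distance more than $1/k$ from each other. Fix a free ultrafilter $\omega$ on $\N$ and put $\lambda(K)=\lim_{k\rightarrow\omega}N_k(K)/N_k(Q)$. Then $\lambda$ agrees on congruent compact sets and satisfies the hypotheses of Lemma \ref{lem:Boxes}.

Let $U$ be open. Each compact $K\subseteq U$ is covered by finitely many boxes in $U$ whose pairwise intersections are null, so $\lambda(K)\leq\mu(U)$. Also, $U$ contains finite disjoint unions of boxes with measure arbitrarily close to $\mu(U)$. Hence $\mu(U)=\sup\{\lambda(K):K\subseteq U\text{ compact}\}$, and the right side depends only on the metric space $U$.
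\end{proof}

\section{An Involution on a Tree}\label{sec:Involution}

Throughout this section, fix $c,\varepsilon\in(0,1)$. Choose $\eta>0$ so small that the number $\theta:=c(1+\eta)+\eta/c$ satisfies
\begin{equation}\label{eqn:Theta}
  \theta+4\eta/c<1.
\end{equation}

We build a rooted tree with vertex set $L=\coprod_{n\geq0}L_n$, one level at a time. The level $L_0$ consists of the root. Once the finite set $L_n$ has been defined, choose an integer $m_n\geq2$ with
\begin{equation}\label{eqn:Branching}
  m_n\geq \frac{2^{n+1}|L_n|}{\varepsilon\eta^2},
\end{equation}
and form $L_{n+1}$ by giving $m_n$ children to each vertex of $L_n$.

Let $V_n=\R^{L_n}$ with the Euclidean norm
\[ |\xi|^2=\frac{1}{|L_n|}\sum_{v\in L_n}\xi(v)^2. \]
We write a point $x\in\R^L$ as a sequence $(x_n)_{n\geq0}$ with $x_n\in V_n$. Let $J:V_n\rightarrow V_{n+1}$ be the isometry which copies the value at each vertex to all of its children. Its adjoint $E:V_{n+1}\rightarrow V_n$ assigns to each vertex the average of the values at its children.

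Define subspaces $W_n\subseteq V_n$ recursively by
\[ W_0=V_0\qquad\text{and}\qquad W_{n+1}=V_{n+1}\ominus JW_n, \]
and let $\Pi_n$ be the orthogonal projection of $V_n$ onto $W_n$. The orthogonal projection of $V_{n+1}$ onto $JW_n$ is $J\Pi_nE$. For $x\in\R^L$, set
\[ u_n(x)=\Pi_nx_n\qquad\text{and}\qquad w_n(x)=\Pi_nEx_{n+1}. \]
We then have
\begin{equation}\label{eqn:Decomposition}
  x_0=u_0(x)\qquad\text{and}\qquad x_{n+1}=u_{n+1}(x)+Jw_n(x),
\end{equation}
where the two summands on the right are orthogonal. It follows that $x\mapsto(u_n(x),w_n(x))_{n\geq0}$ is a linear homeomorphism of $\R^L$ onto $\prod_n(W_n\times W_n)$ for the product topologies.

\begin{definition}\label{defn:Involution}
Let $T:\R^L\rightarrow\R^L$ be the continuous linear map determined by
\[ u_n(Tx)=c^{-1}w_n(x)\qquad\text{and}\qquad w_n(Tx)=c\,u_n(x). \]
For $x\in\R^L$, define
\[ \|x\|_0^2=\sum_{n\geq0}c^{2n}|x_n|^2\qquad\text{and}\qquad \|x\|^2=\sum_{n\geq0}c^{2n}\big(|u_n(x)|^2+c^{-2}|w_n(x)|^2\big). \]
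\end{definition}

The first of these is a weighted $\ell^2$-norm, in which a vertex $v\in L_n$ has weight $c^n|L_n|^{-1/2}$. The squares of the weights sum to $(1-c^2)^{-1}$.

\begin{lemma}\label{lem:Isometry}
We have $T^2=\operatorname{id}$, and for all $x\in\R^L$,
\[ \|Tx\|=\|x\|\qquad\text{and}\qquad\|x\|_0\leq\|x\|\leq c^{-2}\|x\|_0. \]
\end{lemma}

\begin{proof}
For every $n$, the map $T$ interchanges the vectors $u_n(x)$ and $c^{-1}w_n(x)$. This gives the first two assertions. By \eqref{eqn:Decomposition},
\[ \|x\|_0^2=\sum_{n\geq0}c^{2n}\big(|u_n(x)|^2+c^{2}|w_n(x)|^2\big), \]
and comparing this term by term with $\|x\|^2$ gives the inequalities.
\end{proof}

The map $T$ does not preserve the cube. It does, however, carry most of the cube into a smaller one.

\begin{proposition}\label{prop:Compression}
The set
\[ A=\{x\in Q_L:\|w_n(x)\|_\infty\leq\eta\text{ for all }n\geq0\} \]
is compact and convex, $\mu(A)\geq1-\varepsilon$, and $T(A)\subseteq[-\theta,\theta]^L$. In particular, $T(A)$ is a null subset of $Q_L$. Moreover, $Q_L$ contains continuum many pairwise disjoint translates of $T(A)$.
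\end{proposition}

\begin{proof}
The maps $w_n$ are linear and continuous, so $A$ is compact and convex. Since $\Pi_n$ is an orthogonal projection,
\[ \|w_n(x)\|_\infty^2\leq|L_n|\,|w_n(x)|^2\leq|L_n|\,|Ex_{n+1}|^2. \]
With respect to $\mu$, each coordinate of $Ex_{n+1}$ is the average of $m_n$ independent variables with mean $0$ and variance $1/3$. So $\int|Ex_{n+1}|^2\,d\mu=1/(3m_n)$. Markov's inequality and \eqref{eqn:Branching} give
\[ \mu\{x:\|w_n(x)\|_\infty>\eta\}\leq\frac{|L_n|}{3m_n\eta^2}\leq 2^{-n-1}\varepsilon. \]
Summing over $n$ shows $\mu(A)\geq1-\varepsilon$.

Now let $x\in A$. By \eqref{eqn:Decomposition}, $u_0(x)=x_0$ and $u_{n+1}(x)=x_{n+1}-Jw_n(x)$. As $J$ preserves the supremum norm, $\|u_n(x)\|_\infty\leq1+\eta$ for all $n$. Applying \eqref{eqn:Decomposition} to $Tx$ gives
\begin{equation}\label{eqn:Image}
  (Tx)_0=c^{-1}w_0(x),\qquad (Tx)_{n+1}=c^{-1}w_{n+1}(x)+cJu_n(x).
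\end{equation}
Hence $\|Tx\|_\infty\leq\eta/c+c(1+\eta)=\theta$. The set $[-\theta,\theta]^L$ is null because $\theta<1$ and $L$ is infinite.

For the last assertion, choose for each $n\geq1$ two distinct vertices $v_n,v_n'\in L_n$ with the same parent. A vector in the range of $J$ is constant on siblings, so \eqref{eqn:Image} shows that $|y(v_n)-y(v_n')|\leq2\eta/c$ for all $y\in T(A)$. For a set $\sigma$ of positive integers, put
\[ A_\sigma=T(A)+(1-\theta)\sum_{n\in\sigma}e_{v_n}\subseteq Q_L. \]
If $n\in\sigma\setminus\sigma'$, then $y(v_n)-y(v_n')$ is at least $1-\theta-2\eta/c$ on $A_\sigma$ and at most $2\eta/c$ on $A_{\sigma'}$. By \eqref{eqn:Theta}, these two sets are disjoint.
\end{proof}

\section{Congruent Sets of Unequal Measure}\label{sec:Counterexamples}

Lemma \ref{lem:Isometry} and Proposition \ref{prop:Compression} already give a negative answer to the general form of Ulam's problem. Using countably many trees produces one metric which serves for every $\varepsilon$.

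\begin{theorem}\label{thm:Euclidean}
For every $C>1$, there are a positive sequence $a\in\ell^2$ and an invariant metric $d$ on $Q$, given by an inner product, with the following properties.
\begin{enumerate}
  \item $d_a\leq d\leq Cd_a$.
  \item For every $\varepsilon>0$, some compact convex set of measure at least $1-\varepsilon$ is congruent to each member of a family of continuum many pairwise disjoint null subsets of $Q$.
  \item For all $s,t\in[0,1)$, there are congruent compact sets $K,K'\subseteq Q$ with $\mu(K)=s$ and $\mu(K')=t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $c=C^{-1/2}$. For each $k\geq1$, carry out the construction of Section \ref{sec:Involution} with $\varepsilon=2^{-k}$. Let $I$ be the disjoint union of the resulting trees, and identify $Q$ with $Q_I$. For $x\in\R^I$, let $x^{(k)}$ denote the restriction of $x$ to the $k$th tree. Using the two norms attached to each tree, define
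\begin{align*}
  d_a(x,y)^2&=\sum_{k\geq1}2^{-k}\|x^{(k)}-y^{(k)}\|_0^2,\\
  d(x,y)^2&=\sum_{k\geq1}2^{-k}\|x^{(k)}-y^{(k)}\|^2.
\end{align*}
The first formula is a weighted $\ell^2$-metric with $\sum_ia_i^2=(1-c^2)^{-1}$, and the second is given by an inner product. Lemma \ref{lem:Isometry} yields (1). In particular, $d$ induces the product topology.

Let $T_k$ act as the involution of Definition \ref{defn:Involution} on the coordinates of the $k$th tree and as the identity on all other coordinates. Let $A_k$ be the set of $x\in Q$ for which $x^{(k)}$ lies in the set $A$ of Proposition \ref{prop:Compression}. Then $T_k$ preserves the norm defining $d$, the set $A_k$ is compact and convex, $\mu(A_k)\geq1-2^{-k}$, and $T_k(A_k)$ is a null subset of $Q$. The translates supplied by Proposition \ref{prop:Compression} are also null, since each restricts infinitely many coordinates to intervals of length $2\theta$. This proves (2).

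Given $s,t\in[0,1)$, choose $k$ with $\mu(A_k)>\max\{s,t\}$. For any fixed $i\in I$, the measure of $\{x\in A_k:x_i\leq r\}$ varies continuously from $0$ to $\mu(A_k)$ as $r$ runs through $[-1,1]$. So there are compact sets $B,B'\subseteq A_k$ with $\mu(B)=s$ and $\mu(B')=t$. Put
\[ K=B\cup T_k(B')\qquad\text{and}\qquad K'=T_k(B)\cup B'. \]
These are compact subsets of $Q$ with measures $s$ and $t$. As $T_k$ is an involution, $T_k(K)=K'$.
\end{proof}

\begin{remark}
The range of values in (3) cannot be enlarged except by the pair $s=t=1$. The only compact subset of measure $1$ is $Q$, and a compact metric space is never isometric to a proper subset of itself. By Proposition \ref{prop:Open}, compact sets cannot be replaced by open sets. Note also that every congruence used above extends to a surjective affine isometry of the ambient Hilbert space.
\end{remark}

\begin{corollary}
For the metric $d$ of Theorem \ref{thm:Euclidean}, the space $(Q,d)$ is a compact convex subset of a Hilbert space on which no Borel probability measure agrees on all pairs of congruent compact sets.
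\end{corollary}

\begin{proof}
By Proposition \ref{prop:Open}(1), such a measure would be $\mu$. This is excluded by Theorem \ref{thm:Euclidean}(3).
\end{proof}

The metrics $d_a$ depend only on the numbers $|x_i-y_i|$ and are monotone in each of them, while our metric $d$ mixes different coordinates. One might hope that monotonicity is the missing hypothesis. The next result shows that it is not. The proof uses the standard isometric embedding of $\ell^1_m$ into $\ell^\infty_{2^m}$.

\begin{theorem}\label{thm:Monotone}
For every $\varepsilon>0$, there are a partition $\mathcal{B}$ of $\N$ into finite sets and positive numbers $(r_B)_{B\in\mathcal{B}}$ such that
\[ d(x,y)=\sup_{B\in\mathcal{B}}\frac{r_B}{|B|}\sum_{i\in B}|x_i-y_i| \]
is an invariant metric on $Q$ for which a compact convex set of measure at least $1-\varepsilon$ is congruent to a subset of a coordinate hyperplane.
\end{theorem}

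\begin{proof}
We define finite families $\mathcal{B}_n$ of finite sets, with all of the sets pairwise disjoint and all members of $\mathcal{B}_n$ of the same size $m_n$. The family $\mathcal{B}_0$ has one member, $B_0$. The family $\mathcal{B}_{n+1}$ has one member $B_\sigma$ for each $B\in\mathcal{B}_n$ and each $\sigma\in\{-1,1\}^B$. Since $|\mathcal{B}_n|$ depends only on $m_0,\ldots,m_{n-1}$, we may choose $m_n\geq2^{n+2}|\mathcal{B}_n|/\varepsilon$.

Let $\mathcal{B}=\bigcup_n\mathcal{B}_n$, identify the union of its members with $\N$, and put $r_B=(3/4)^n$ for $B\in\mathcal{B}_n$. Each $\mathcal{B}_n$ involves finitely many coordinates and $(3/4)^n\rightarrow0$, so $d$ induces the product topology. Define
\[ A=\Big\{x\in Q:\frac{1}{|B|}\sum_{i\in B}|x_i|\leq\frac34\text{ for all }B\in\mathcal{B}\Big\}. \]
This set is compact and convex. The variables $|x_i|$ are independent with mean $1/2$ and variance $1/12$. By Chebyshev's inequality,
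\[ \mu(Q\setminus A)\leq\sum_{n\geq0}|\mathcal{B}_n|\frac{16}{12m_n}\leq\varepsilon. \]

Define a linear map $S:\R^\N\rightarrow\R^\N$ by $(Sx)_j=0$ for $j\in B_0$ and
\[ (Sx)_j=\frac{4}{3|B|}\sum_{i\in B}\sigma_ix_i\qquad\text{for }j\in B_\sigma. \]
Then $S(A)\subseteq Q$, and $S(A)$ lies in the hyperplane $\{x_j=0\}$ for any $j\in B_0$. For every $z\in\R^\N$ and $B\in\mathcal{B}$,
\[ \max_\sigma\frac{r_{B_\sigma}}{|B_\sigma|}\sum_{j\in B_\sigma}|(Sz)_j|=\frac{r_B}{|B|}\max_\sigma\Big|\sum_{i\in B}\sigma_iz_i\Big|=\frac{r_B}{|B|}\sum_{i\in B}|z_i|. \]
Taking $z=x-y$ and then the supremum over $B$ shows that $d(Sx,Sy)=d(x,y)$ for all $x,y\in A$.
\end{proof}

\section{Weighted $\ell^p$-Metrics}\label{sec:Lp}

Fix $1<p<\infty$ and a positive sequence $a\in\ell^p$. After rescaling the coordinates, the cube with the weighted $\ell^p$-metric becomes
\[ Q_a=\prod_{i\in\N}[-a_i,a_i]\subseteq\ell^p \]
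with the usual norm of $\ell^p$. We continue to write $\mu$ for the product probability measure. For $A\subseteq Q_a$, $n\in\N$, and $t\in\prod_{i>n}[-a_i,a_i]$, let
\[ A_t=\{z\in\R^n:(z,t)\in A\}. \]

Our first aim is to show that partial isometries are almost everywhere affine. This rests on a finite dimensional observation and a form of the zero-one law.

\begin{lemma}\label{lem:Lines}
Let $K\subseteq\R^n$ be compact with positive Lebesgue measure, and let $g:K\rightarrow\R$ be Lipschitz. Suppose that for each line $\Lambda$, the restriction of $g$ to $K\cap\Lambda$ extends to an affine function on $\Lambda$. Then $g$ agrees almost everywhere on $K$ with an affine function on $\R^n$.
\end{lemma}

\begin{proof}
Extend $g$ to a Lipschitz function on $\R^n$. By Rademacher's theorem, the extension is differentiable almost everywhere. Consider the Borel set of pairs $(x,v)\in K\times(\R^n\setminus\{0\})$ such that $x$ is an isolated point of $K\cap(x+\R v)$. A subset of a line has only countably many isolated points. So by Fubini's theorem, the set of such $x$ is null for each $v$, and hence the set of such pairs is null.

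We may therefore fix a point $x\in K$ at which $g$ is differentiable and such that, for almost every $y\in K$, $x$ is an accumulation point of $K\cap(x+\R(y-x))$. For these $y$, the slope of the affine function on this line equals the corresponding directional derivative of $g$ at $x$. Thus $g(y)=g(x)+\nabla g(x)\cdot(y-x)$.
\end{proof}

\begin{lemma}\label{lem:ZeroOne}
Let $A\subseteq Q_a$ be a Borel set and let $h:A\rightarrow\R$ be a Borel function. Suppose that for all large $n$ and almost every $t\in\prod_{i>n}[-a_i,a_i]$, the function $h(\cdot,t)$ is almost everywhere constant on $A_t$. Then $h$ is almost everywhere constant on $A$.
\end{lemma}

\begin{proof}
Fix $r\in\R$ and let $B=\{x\in A:h(x)\leq r\}$. Let $B_n$ be the set of all $(z,t)\in Q_a$ such that the section $B_t\subseteq\R^n$ has positive measure. For large $n$, the hypothesis gives $B=A\cap B_n$ up to a null set. The set $B_n$ is independent of the first $n$ coordinates. Approximating a Borel set $D$ by sets depending on finitely many coordinates, we obtain $\mu(D\cap B_n)-\mu(D)\mu(B_n)\rightarrow0$.

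Suppose $\mu(B)>0$. Taking $D=B$ shows that $\mu(B_n)\rightarrow1$, and so $\mu(B)=\mu(A)$. Thus every sublevel set of $h$ is null or conull in $A$.
\end{proof}

\begin{proposition}\label{prop:Affine}
Let $A\subseteq Q_a$ be compact with $\mu(A)>0$, and let $f:A\rightarrow\ell^p$ preserve distances. There are a linear isometry $T:\ell^p\rightarrow\ell^p$ and a vector $b\in\ell^p$ such that $f(x)=Tx+b$ for almost every $x\in A$.
\end{proposition}

\begin{proof}
Suppose $x,y,z\in A$ and $y=(1-s)x+sz$ with $0<s<1$. The distances from $f(y)$ to $f(x)$ and to $f(z)$ are $s$ and $1-s$ times $\|f(x)-f(z)\|_p$. Since $\ell^p$ is strictly convex, $f(y)=(1-s)f(x)+sf(z)$. So $f$ is affine on the intersection of $A$ with any line.

Fix $n$ and $t$ such that $A_t\subseteq\R^n$ has positive measure. Applying Lemma \ref{lem:Lines} to each coordinate of $f$ shows that $f(\cdot,t)$ agrees with an affine map on a conull subset $A_t'$ of $A_t$. By Steinhaus's theorem, $A_t'-A_t'$ contains a neighborhood of $0$. Hence the linear part $T_t$ of this affine map is an isometry from $\ell^p_n$ into $\ell^p$.

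We next show that $T_t$ does not depend on $t$. Fix $i\in\N$. For $x\in A$, let $x^-$ and $x^+$ be the points of the compact set $A\cap(x+\R e_i)$ with least and greatest $i$th coordinate. These are Borel functions of $x$, and they are distinct for almost every $x\in A$. Define
\[ D_i(x)=\frac{f(x^+)-f(x^-)}{x_i^+-x_i^-}, \]
which is the slope of $f$ along the line $x+\R e_i$. Suppose $n\geq i$ and $A_t\subseteq\R^n$ has positive measure. For almost every $z\in A_t$, the line $z+\R e_i$ contains at least two points of $A_t'$, and so $D_i(z,t)=T_te_i$. Lemma \ref{lem:ZeroOne}, applied to each coordinate, shows that $D_i$ is almost everywhere equal to a constant vector $u_i$.

It follows that for each $n$ and almost every $t$ with $A_t$ of positive measure, $T_te_i=u_i$ for all $i\leq n$. Such $t$ exist, so $e_i\mapsto u_i$ extends to a linear isometry $T$ of $\ell^p$. For the same $t$, the function $(f-T)(\cdot,t)$ is constant on $A_t'$. A second application of Lemma \ref{lem:ZeroOne} shows that $f-T$ is almost everywhere constant on $A$.
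\end{proof}

\begin{theorem}\label{thm:Lp}
If $1<p<\infty$ and $p\neq2$, then congruent Borel subsets of $Q_a\subseteq\ell^p$ have the same measure.
\end{theorem}

\begin{proof}
By inner regularity and symmetry, it suffices to prove $\mu(f(A))\geq\mu(A)$ whenever $A\subseteq Q_a$ is compact, $\mu(A)>0$, and $f:A\rightarrow Q_a$ preserves distances. By Proposition \ref{prop:Affine} and inner regularity once more, we may assume that $f(x)=Tx+b$ for every $x\in A$, where $T$ is a linear isometry. Put $u_i=Te_i$. By Lamperti's Theorem, the supports $S_i$ of the unit vectors $u_i$ are pairwise disjoint.

For each $i$, define the interval
\[ J_i=\{s\in[-a_i,a_i]:|su_i(j)+b_j|\leq a_j\text{ for all }j\in S_i\}, \]
and write its length as $2\rho_ia_i$ with $0\leq\rho_i\leq1$. Since $f(A)\subseteq Q_a$ and the $S_i$ are disjoint, $A\subseteq\prod_iJ_i$. Hence
\begin{equation}\label{eqn:Product}
  \prod_i\rho_i\geq\mu(A)>0.
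\end{equation}
The definition of $J_i$ also gives $\rho_ia_i|u_i(j)|\leq a_j$ for $j\in S_i$. Taking $p$th powers and summing over $j$ yields $\rho_i^pa_i^p\leq\sum_{j\in S_i}a_j^p$. For $F\subseteq\N$, write $S(F)=\bigcup_{i\in F}S_i$ and $w(F)=\sum_{i\in F}a_i^p$. Then
\begin{equation}\label{eqn:Mass}
  w(S(F))\geq w(F)\prod_{i\in F}\rho_i^p.
\end{equation}

Define a partial map $\pi$ on $\N$ by $\pi(j)=i$ for $j\in S_i$. We claim that every $i\in\N$ is a periodic point of $\pi$. Let $F_n=S^n(\{i\})=\pi^{-n}(\{i\})$. If $j\in F_n\cap F_m$ with $n<m$, then $\pi^{m-n}(i)=\pi^m(j)=i$. So if $i$ is not periodic, the sets $F_n$ are pairwise disjoint. In that case, iterating \eqref{eqn:Mass} and using \eqref{eqn:Product} gives $w(F_n)\geq a_i^p\mu(A)^p$ for every $n$. This contradicts $\sum_nw(F_n)\leq\sum_ja_j^p<\infty$, and the claim follows.

Thus $\pi$ is a permutation of $\N$ with finite cycles, each $S_i$ is a singleton, and $Te_i=\pm e_{\pi^{-1}(i)}$. Choose finite $\pi$-invariant sets $G_1\subseteq G_2\subseteq\cdots$ with union $\N$, and let $P_n:\ell^p\rightarrow\R^{G_n}$ be the coordinate projection. The set $P_n(f(A))$ is the image of $P_n(A)$ under a signed permutation of the coordinates followed by a translation. These two subsets of $P_n(Q_a)$ therefore have the same volume. For any compact $K\subseteq Q_a$, the sets $Q_a\cap P_n^{-1}(P_nK)$ decrease to $K$, and so
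\[ \mu(K)=\lim_n\frac{\operatorname{vol}(P_nK)}{\operatorname{vol}(P_nQ_a)}. \]
Applying this to $A$ and $f(A)$ gives $\mu(f(A))=\mu(A)$.
\end{proof}

The proof of Proposition \ref{prop:Affine} uses strict convexity, so it does not cover $p=1$ or $p=\infty$. By Theorem \ref{thm:Monotone}, combining these two norms can destroy invariance. We expect that neither one does so alone, but we have no proof of this.

\begin{conjecture}\label{conj:Endpoints}
The measure $\mu$ is $d$-invariant for $d(x,y)=\sum_ia_i|x_i-y_i|$ whenever $a\in\ell^1$ is positive, and for $d(x,y)=\sup_ia_i|x_i-y_i|$ whenever $a\in c_0$ is positive.
\end{conjecture}

\end{document}
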